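\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\swapnumbers
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{quest}[theorem]{Question}

\DeclareMathOperator{\cat}{cat_{LS}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}

\begin{document}

\title[Spaces of category one]{On the homotopy type of spaces of\\
Lusternik-Schnirelmann category one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
There is a homotopy equivalence
$$X\vee W\simeq B\vee (X/B)\vee W$$
for every finite complex $X$ with $\cat X=1$, where $B$ is a wedge of
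circles carrying $\pi_1(X)$ and $W$ is a finite wedge of spheres of
distinct dimensions $\ge 2$. Thus Ganea's conjecture on co-H-spaces,
which was disproved by Iwase, is true up to spheres. We classify the
complexes with given $B$ and $X/B$ by projective modules. We show that
the original conjecture holds for finite complexes of dimension $\le 5$,
fails in dimension $7$, and fails $p$-locally for every prime $p$.
\end{abstract}

\maketitle

\section{Introduction}
Dranishnikov proved in \cite{Dr1} that
$\cat X\le 1+\lceil(\dim X-1)/2\rceil$ when $\pi_1(X)$ is free, and later
\cite{Dr2} that $\cat X\le(\dim X+cd(\pi_1(X)))/2$ in general. In these
estimates a free group costs no more than a circle. For the spaces of
category one, that is, for co-H-spaces, the fundamental group is always
free, and Ganea asked \cite[Problem 10]{Ga} whether it contributes circles
and nothing else. A space is called {\em standard} if it is homotopy
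equivalent to the wedge of some circles and a simply connected space.
Ganea's conjecture on co-H-spaces states that all of them are standard.

Berstein and Dror \cite{BD} proved this for coassociative
comultiplications; see also \cite{HMR}. Henn \cite{He} proved it when the
universal cover is rational, and Iwase, Saito and Sumi \cite{ISS} proved
it for finite complexes of dimension $\le 3$. Then Iwase \cite{Iw} found
finite counterexamples. Hubbuck and Iwase \cite{HI} showed that a finite
co-H-space becomes standard after fiberwise $p$-completion. To our
knowledge, no integral splitting has been known for all finite
co-H-spaces, and the $p$-local case has remained open.

In this paper we prove that the conjecture needs only the following
correction.

\

THEOREM. {\em Let $X$ be a finite complex with $\cat X=1$. Let $W$ be the
wedge of the spheres $S^k$, one for each $k\ge2$ with $H_k(X;\Q)\ne0$.
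Then $X\vee W$ is standard.}

\

We also identify the obstruction to removing $W$. It is a projective
module, and this module is a complete invariant once the circles and the
simply connected quotient of $X$ are fixed (Theorem~\ref{classify}). The
obstruction vanishes if the cells of the quotient lie in four consecutive
dimensions, in particular if $\dim X\le5$ (Theorem~\ref{four}). The
number four is optimal, and the $p$-local conjecture is false at every
prime (Theorem~\ref{examples}). The least dimension of a finite
counterexample is therefore $6$ or $7$. We do not decide between these
values, except when $H_2(X)$ is torsion free, where the answer is $7$.

The view of a co-H-space as a retract over $B\pi_1(X)$ of a standard space
comes from \cite{Iw}. The correction of maps by maps through spheres goes
back to the work of Freyd \cite{Fr} and Zabrodsky \cite{Za} on the genus,
and its algebraic model is Milnor's patching of projective modules
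\cite{Mi}.

Section 2 associates an additive category with the complexes of category
one. Section 3 contains the classification and the splitting theorem.
In Section 4 the latter is applied in low dimensions. The
counterexamples are constructed in Section 5.

\section{An additive approach to spaces of category one}
All spaces are pointed CW complexes, connected unless stated otherwise.
We recall \cite{CLOT} that $\cat X\le1$ if and only if $X$ is a
co-H-space, and if and only if the evaluation $\Sigma\Omega X\to X$ has a
homotopy section.

Fix a finite wedge of circles $B$, possibly a point, and put $F=\pi_1(B)$.
We consider complexes $X\supset B$ for which the inclusion is an
isomorphism on $\pi_1$. {\em Maps between them are required to be the
identity on $B$.} Since $B$ is aspherical, $X$ retracts to $B$. Let $\A$
be the class of such $X$ that are finite and have $\cat X\le1$. Every
finite complex of category one is homotopy equivalent to a member of $\A$
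for some $B$. A complex $X\in\A$ is standard if and only if there is a
homotopy equivalence $B\vee X/B\to X$ that is the identity on $B$.

Let $H(X)$ be the reduced homology of the universal cover $\tilde X$,
regarded as a graded right $\Z F$-module. Let $\bar H(X)$ be its quotient
by the $\Z$-torsion. A map that induces an isomorphism on $H$ is a homotopy
equivalence. For simply connected $D$ we have
$H(B\vee D)=\tilde H_*(D)\otimes\Z F$.

\begin{prop}\label{dominate}
For $X\in\A$ there are a suspension $D$ of a finite connected complex and
maps $s:X\to B\vee D$, $\rho:B\vee D\to X$ with $\rho s\simeq1$. The
quotient $X/B$ is simply connected and is dominated by $D$.
\end{prop}
\begin{proof}
By compactness $X$ is dominated by the suspension of a finite, possibly
disconnected, complex. This suspension has the form $B'\vee D$, where $B'$
is a wedge of circles. The restriction of the domination to $B'$ factors
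up to homotopy through a map $B'\to B$. Hence the domination factors
through a map $\rho:B\vee D\to X$ extending the inclusion of $B$. The
resulting section $s$ induces the identity on $\pi_1$, so it can be made
the identity on $B$. The composition $X/B\to D\to X/B$ induces the
identity on homology and is therefore a homotopy equivalence.
\end{proof}

\begin{definition}
A homomorphism $H(X)\to H(Y)$ is {\em realizable} if it is induced by a
map. We write $\Hom(X,Y)$ for the set of realizable homomorphisms. For
simply connected spaces the same notation is used with $B$ a point.
\end{definition}

\begin{prop}\label{additive}
{\em (1)} If $X\in\A$, then $\Hom(X,Y)$ is a group under addition.

{\em (2)} If $D,D'$ are finite simply connected co-H-spaces, then
$$\Hom(B\vee D,B\vee D')=\Hom(D,D')\otimes\Z F,$$
where $(\phi\otimes g)(x\otimes h)=\phi(x)\otimes gh$.

{\em (3)} Passing to quotients by $B$ gives well-defined homomorphisms
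$\Hom(X,Y)\to\Hom(X/B,Y/B)$ for $X,Y\in\A$. In the situation of {\em (2)}
they are induced by the augmentation $\varepsilon:\Z F\to\Z$.
\end{prop}
\begin{proof}
(1) Given $f,f':X\to Y$, subtract the restrictions of $f\rho$ and $f'\rho$
in the group $[D,Y]$. Extend the result by the identity of $B$ and compose
with $s$. This map induces $f_*-f'_*$.

(2) A map $D\to B\vee D'$ lifts to the universal cover, which is homotopy
equivalent to $\bigvee_{g\in F}D'$. The lift meets finitely many summands,
so on homology it is $\sum\phi_g\otimes g$, where the $\phi_g$ are induced
by its projections. Conversely, each $\phi\otimes g$ is realizable, and
(1) applies.

(3) In the situation of (2), collapsing $B$ folds the summands together.
The general case follows by composing with the maps $s$ and $\rho$.
\end{proof}

A class $x\in H_k(D)$ is {\em spherical} if it is the image of the
fundamental class under a map $S^k\to D$. A class $u\in H^k(D)$ is
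{\em cospherical} if it is pulled back from the generator by a map
$D\to S^k$. We write $x\otimes u$ for the homomorphism
$y\mapsto\langle u,y\rangle x$, extended by zero to the other degrees.

\begin{prop}\label{spheres}
For $X,Y\in\A$ there is $m\ge1$ with the following property. For every
$\Z F$-homomorphism $\phi:\bar H_k(X)\to\bar H_k(Y)$, the homomorphism
$m\phi$ is induced by an element of $\Hom(X,Y)$ that vanishes in all
degrees other than $k$.
\end{prop}
\begin{proof}
By Proposition~\ref{dominate} we may take $X=B\vee D$ and $Y=B\vee D'$
with $D,D'$ suspensions. Then $\phi$ is an integral combination of terms
$(x\otimes u)\otimes g$, where $x$ and $u$ range over finite bases. So it
suffices to know that $x$ has a spherical and $u$ a cospherical nonzero
multiple. The first holds because $D'$ is rationally a wedge of spheres.
The second holds for odd $k$ in any finite complex, since $\pi_i(S^k)$ is
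finite for $i>k$. For even $k$ we apply this to the desuspension of $u$.
\end{proof}

We need two algebraic theorems.

\begin{theorem}[Bass \cite{Ba}, Cohn \cite{Co}]\label{algebra}
{\em (1)} If $\Lambda$ is $\Z$ or a field, every finitely generated
projective $\Lambda[F]$-module is free.

{\em (2)} If $\Lambda$ is a field, $GL_b(\Lambda[F])$ is generated by
elementary and invertible diagonal matrices.
\end{theorem}

Since $F$ is orderable, the units of $\Lambda[F]$ are monomials for every
integral domain $\Lambda$. By (1) and Proposition~\ref{dominate}, the
modules $\bar H_k(X)$, $X\in\A$, are free of finite rank. Also, the
$\Z$-torsion of $H(X)$ has finite exponent.

\begin{cor}\label{elementary}
Every matrix in $GL_b((\Z/N)[F])$ has the form $E\cdot\diag(u,1,\dots,1)$,
where $E$ is a product of elementary matrices and $u$ is a unit.
\end{cor}
\begin{proof}
Diagonal matrices normalize the elementary group, and $\diag(v,v^{-1})$
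belongs to it. So it suffices to reduce the matrix to diagonal form by
elementary operations. We may assume that $N$ is a power of a prime $p$.
By Theorem~\ref{algebra} we can make the matrix diagonal modulo $p$. As
$p$ is nilpotent, its diagonal entries are then units, and we use them to
clear the other entries.
\end{proof}

We call $a\in\Hom(X,Y)$ an {\em $N$-equivalence} if there is
$b\in\Hom(Y,X)$ with $ab-1\in N\Hom(Y,Y)$ and $ba-1\in N\Hom(X,X)$.

\begin{prop}\label{modN}
For all $X\in\A$ and $N\ge1$ there is an $N$-equivalence in
$\Hom(B\vee X/B,X)$.
\end{prop}
\begin{proof}
Take $D,s,\rho$ from Proposition~\ref{dominate} and put $S=\Hom(D,D)$. This
ring is finitely generated as an abelian group. The idempotent
$e=s_*\rho_*\in S[F]$ has image $H(X)$. The idempotent
$e_0=\varepsilon(e)\in S\subset S[F]$ has image $H(B\vee X/B)$. In both
cases the inclusion and the projection are realizable.

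Let $J$ be the radical of the finite ring $\bar S=S/NS$. The ring
$\bar S/J$ is a product of matrix rings over fields. By
Theorem~\ref{algebra} and Morita equivalence, a finitely generated
projective $(\bar S/J)[F]$-module is determined by its augmentation.
Hence the projective modules $e\bar S[F]$ and $e_0\bar S[F]$ are isomorphic
modulo $J$. They are isomorphic because $J$ is nilpotent. Thus there are
$a\in eS[F]e_0$ and $b\in e_0S[F]e$ with $ab\equiv e$ and $ba\equiv e_0$
modulo $NS[F]$. Their restrictions to the images of the idempotents are as
required.
\end{proof}

In particular, $\bar H_k(X)$ has the same rank as $H_k(X/B)$.

\section{Splitting theorems}

\begin{theorem}\label{classify}
Let $C$ be a finite simply connected co-H-space and let $R=\Hom(C,C)$. The
assignment
$$X\mapsto P(X)=\Hom(B\vee C,X)$$
is a bijection from the homotopy types rel $B$ of complexes $X\in\A$ with
$X/B\simeq C$ to the isomorphism classes of finitely generated projective
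right $R[F]$-modules $P$ with $P\otimes_{\Z F}\Z\cong R$. The complex $X$
is standard if and only if $P(X)\cong R[F]$.
\end{theorem}
\begin{proof}
Let $X/B\simeq C$ and $X_0=B\vee C$. The modules $\bar H(X)$ and
$\bar H(X_0)$ are isomorphic. By Proposition~\ref{spheres} there are
$a'\in\Hom(X_0,X)$ and $b'\in\Hom(X,X_0)$ such that $a'b'$ is
multiplication by an integer $N\ge1$ on $\bar H(X)$. After multiplying $a'$
by the exponent of the torsion, we may assume that $a'b'=N$ on $H(X)$. By
Proposition~\ref{modN} there are realizable $a,b,z$ with $ab=1+Nz$, where
$ab$ factors through $H(X_0)$. Then $1=ab-za'b'$. So $H(X)$ is a retract
of $H(B\vee C\vee C)$ by realizable homomorphisms.

Now let $X\in\A$ be any complex for which $H(X)$ is such a retract of
$H(Y)$, where $Y=B\vee C\vee\dots\vee C$ with $n$ copies of $C$. Let
$e\in M_n(R[F])$ be the corresponding idempotent. Then $P(X)=eR[F]^n$. An
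isomorphism between two modules of this form is given by a pair of
matrices, that is, by mutually inverse realizable homomorphisms. Hence
$P(X)$ determines the homotopy type of $X$ rel $B$. In the same way, by
Proposition~\ref{additive}(3), $X/B\simeq C$ if and only if
$\varepsilon(e)R^n\cong R$.

It remains to realize an arbitrary idempotent $e\in M_n(R[F])$. Let $T$ and
$T'$ be the mapping telescopes rel $B$ of self-maps of $Y$ inducing $e$ and
$1-e$. The sum of the two canonical maps $Y\to T\cup_BT'$ is an
isomorphism on $H$. So $T$ is dominated by $Y$, with idempotent $e$. Since
$\tilde K_0(\Z F)=0$, Wall's finiteness theorem \cite{Wa} shows that $T$ is
homotopy equivalent to a member of $\A$.
\end{proof}

\begin{definition}
A finite simply connected complex $C$ satisfies the {\em trace condition}
if for every $k\ge2$ with $H_k(C;\Q)\ne0$ there is a map $f_k:C\to C$
whose action on $\tilde H_*(C;\Q)$ is concentrated in degree $k$ and has
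rank $1$ and trace $2$.
\end{definition}

\begin{theorem}\label{trace}
If $X\in\A$ and $X/B$ satisfies the trace condition, then $X$ is standard.
\end{theorem}
\begin{proof}
Put $C=X/B$, $X_0=B\vee C$ and $R=\Hom(C,C)$. We regard the $f_k$ as
elements of $R$. Below $k$ runs over the degrees with $\bar H_k(C)\ne0$.
In the other degrees $\bar H(X)$ and $\bar H(X_0)$ vanish.

{\em Step 1. Normalization of $f_k$.} Traces on rational homology of
elements of $R$ are integers. Suppose $\tr(\lambda f_k)$ is odd for some
$\lambda\in R$. Then $(\lambda+j)f_k$ has rank $1$ and trace $1$ for a
suitable integer $j$, and we replace $f_k$ by twice this element. So we may
assume that all the traces $\tr(\lambda f_k)$ are even.

The element $f_k^2-2f_k$ is rationally zero, so it lies in the torsion of
$R$, which is a finite ideal. Some positive power $\delta$ of it is
therefore idempotent. We replace $f_k$ by $(1-\delta)f_k$. This does not
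change the rational action, and it makes $f_k^2-2f_k$ nilpotent.

{\em Step 2. Invariant lattices.} Choose $x_k\in\bar H_k(C)$ spanning the
rational image of $f_k$. Rationally $f_k=2x_k\otimes\xi$, where
$\xi(x_k)=1$. Since $\tr(\lambda f_k)=2\xi(\lambda x_k)$, the functional
$\xi$ is integral on $Rx_k$. Hence the group $Rx_k$ has a basis in which
$f_k=\diag(2,0,\dots,0)$. We fix this basis.

For $Y\in\A$ put
$$L_k(Y)=\{\phi(x_k)\mid\phi\in\Hom(X_0,Y)\}\subset\bar H_k(Y).$$
These are $\Z F$-submodules, and they are preserved by realizable
homomorphisms. For simply connected $D$ we have
$L_k(B\vee D)=\Hom(C,D)x_k\otimes\Z F$, and $\Hom(C,D)x_k$ has finite
index in $\bar H_k(D)$ by Proposition~\ref{spheres}. By
Proposition~\ref{dominate}, $L_k(X)$ is a direct summand of such a module,
so it is free of finite rank. We fix a basis of it.

Using Proposition~\ref{spheres}, choose $m\ge2$ such that
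\begin{itemize}
\item[(i)] $m$ annihilates the torsion of $H(X)$ and $H(X_0)$;
\item[(ii)] $m\bar H_k\subset L_k$ for both $X$ and $X_0$;
\item[(iii)] $m$ times any $\Z F$-homomorphism $L_k(X_0)\to L_k(X)$ is
induced by an element of $\Hom(X_0,X)$ vanishing in the other degrees.
\end{itemize}
Put $N=m^2$.

{\em Step 3. Correction modulo $N$.} Let $a\in\Hom(X_0,X)$ be a
$2N$-equivalence. Its matrix on $L_k$ is invertible modulo $2N$, and in
particular is square. By Corollary~\ref{elementary} it is congruent modulo
$2N$ to $E_k\diag(u_k,1,\dots,1)$, where $E_k$ is invertible over $\Z F$
and $u_k\in\Z F$ is invertible modulo $2N$. Modulo $2$ the element $u_k$ is
a unit of $(\Z/2)[F]$, hence an element of $F$. Absorbing this element
into $E_k$, we may assume that $u_k=1+2c_k$ with $c_k\in\Z F$. Let $1+2d_k$
be inverse to $u_k$ modulo $2N$, and put
$$w_k=1+f_k\otimes d_k\in R[F].$$
The identity
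$$(1+f_k\otimes c_k)w_k
=1+f_k\otimes(c_k+d_k+2c_kd_k)+(f_k^2-2f_k)\otimes c_kd_k$$
shows that this product is unipotent modulo $N$. The same holds for the
product in the opposite order. Thus $w_k$ is an $N$-equivalence. It acts
as $\diag(1+2d_k,1,\dots,1)$ on $L_k(X_0)$ and as the identity on the other
$L_j(X_0)$. Hence $a\prod_kw_k$ is an $N$-equivalence whose matrix on each
$L_k$ is congruent to $E_k$ modulo $N$.

{\em Step 4. Correction through spheres.} By (iii) we can add to
$a\prod_kw_k$ an element of $m\Hom(X_0,X)$ so that the sum $h$ has matrix
exactly $E_k$ on every $L_k$. The homomorphism $h$ is still an
$m$-equivalence. By (i) it is an isomorphism on torsion. By (ii) it is
injective on $\bar H_k$, and its image contains $m\bar H_k(X)$. It is also
surjective modulo $m$, so it is bijective on $\bar H_k$. Therefore $h$ is
an isomorphism, and any map inducing it is a homotopy equivalence.
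\end{proof}

We can now prove the theorem stated in the introduction.

\begin{cor}\label{main}
Let $X\in\A$, and let $W$ be the wedge of the spheres $S^k$, one for each
$k\ge2$ with $H_k(X;\Q)\ne0$. Then
$$X\vee W\simeq B\vee(X/B)\vee W.$$
\end{cor}
\begin{proof}
We have $X\vee W\in\A$. The quotient $(X/B)\vee W$ satisfies the trace
condition: take for $f_k$ the projection to $S^k$, followed by a map of
degree $2$ and the inclusion.
\end{proof}

In particular, a finite co-H-space is standard if its homology groups above
dimension $1$ are finite.

\section{Ganea's conjecture in low dimensions}
We verify the trace condition. The first two propositions deal with the
unstable range.

\begin{prop}\label{hurewicz}
Let $G$ be a connected loop space with finitely generated fundamental
group. For $j=2,3$ the kernel of the Hurewicz homomorphism
$\pi_j(G)\to H_j(G)$ is annihilated by $2$.
\end{prop}
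\begin{proof}
Let $P$ be the $(j-1)$st Postnikov section of $G$. The kernel is the image
of the homomorphism $H_{j+1}(P)\to\pi_j(G)$ defined by the $k$-invariant.
Let $\D\subset H_*(P)$ be the image under multiplication of the summand
$\tilde H_*(P\wedge P)$ of $H_*(P\times P)$. The $k$-invariant is
primitive, so it vanishes on $\D$. Thus it suffices to show that
$2H_{j+1}(P)\subset\D$.

Write $A=\pi_1(G)$ as a sum of cyclic groups $A_i$ with generators $a_i$.
Then $K=K(A,1)$ is a product of circles and infinite lens spaces $K_i$.
Let $M_i$ be the $2$-skeleton of $K_i$, and put $M=\prod M_i$. Lift each
$M_i$ to $P$ and multiply the lifts. This gives a map $M\to P$ that sends
$H_t(M)$ into $\D$ for $t\ge3$. By the K\"unneth formula, $H_3(K)$ is
generated by the images of $H_3(M)$ and of the $H_3(K_i)$. Similarly,
$H_4(K)$ is generated by the image of $H_4(M)$ and the products $a_iw$
with $w\in H_3(K)$.

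If $j=2$, then $P=K$. The inversion $\chi$ satisfies $z+\chi_*z\in\D$ in
positive degrees, and it acts as the identity on $H_3(K_i)$. This proves
the claim.

Let $j=3$ and $A'=\pi_2(G)$. Consider the Serre spectral sequence of the
multiplicative fibration $K'=K(A',2)\to P\to K$. Recall that
$H_1(K')=H_3(K')=0$ and that $H_4(K')$ is Whitehead's group $\Gamma(A')$.
Let $z\in H_4(P)$. After changing $z$ by a class from $H_4(M)$, its image
in $H_4(K)$ has the form $\sum a_iw_i$. Then
$$0=d^3\Big(\sum a_iw_i\Big)=\pm\sum a_i\otimes d^3w_i
\in\bigoplus A_i\otimes A',$$
so each term vanishes. Consequently $a_i\times w_i$ survives in the
spectral sequence of $M_i\times P\to M_i\times K$. It lifts to
$H_4(M_i\times P)$, and by subtracting the component in $H_4(P)$ we can
choose the lift in $\tilde H_4(M_i\wedge P)$. So $a_iw_i$ is the image of
an element of $\D$, and we may assume that $z$ projects to zero in
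$H_4(K)$.

The group $E^2_{2,2}=H_2(K;A')$ is a quotient of $H_2(M;A')$. Hence $z$
lies in the image of $H_4(M\times K')$, and modulo $\D$ it comes from
$\Gamma(A')$. This group is generated by elements $\gamma(a)$ for which
$2\gamma(a)$ is the Pontryagin product $a\cdot a$. Thus $2z\in\D$.
\end{proof}

\begin{prop}\label{twice}
If $C$ is a finite simply connected co-H-space and $x\in H_k(C)$ with
$k=4$ or $5$, then $2x$ is spherical.
\end{prop}
\begin{proof}
By domination we may assume that $C=\Sigma Y$ with $Y$ finite and
connected. Let $Z$ be the $(k-2)$-skeleton of $Y$. A cellular cycle
representing the desuspension of $x$ is a sum of characteristic maps. So
it is the image of the top cell under a map $Z\cup_\psi e^{k-1}\to Y$,
where $\psi$ has zero Hurewicz image. Proposition~\ref{hurewicz} applied
to $\Omega\Sigma Z$ gives $2\Sigma\psi=0$. Hence $2x$ is spherical.
\end{proof}

For $k\ge3$ let $E^k=S^k\cup_\eta e^{k+2}$. The map $E^k\to K(\Z,k)$ is
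$(k+2)$-connected. So every integral class of degree $k$ on a complex of
dimension $\le k+2$ is induced from $E^k$. Since $2\eta=0$, twice such a
class is cospherical. On a complex of dimension $\le k+1$ the class itself
is cospherical.

We also use the following values of $\pi_{n+2}(S^n\cup_qe^{n+1})$ for
$n\ge3$ and $q$ a prime power \cite{Bau}. The group is $0$ for odd $q$,
and it is $\Z/2\oplus\Z/2$ for $q=2^r>2$. For $q=2$ it is $\Z/4$; a
generator projects to $\eta$ on the top sphere, and twice a generator is
$\eta^2$ on the bottom sphere.

\begin{theorem}\label{four}
Let $X\in\A$. Suppose that $X/B$ is homotopy equivalent to an
$(n-1)$-connected complex of dimension $\le n+3$ for some $n\ge2$. Then $X$
is standard.
\end{theorem}
\begin{proof}
We show that every finite $(n-1)$-connected co-H-complex $C$ of dimension
$\le n+3$ satisfies the trace condition. Let $H_k(C;\Q)\ne0$. Choose
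$x\in H_k(C)$ and $u\in H^k(C)$ with $\langle u,x\rangle=1$. If $x$ is
spherical and $2u$ is cospherical, or if $2x$ is spherical and $u$ is
cospherical, then a composition $C\to S^k\to C$ serves as $f_k$.

{\em The case $k=n+1$.} The class $x$ is spherical by the Hurewicz theorem,
and $2u$ is cospherical.

{\em The case $k=n+2$.} The class $u$ is cospherical. For $n\ge3$ the
cokernel of the Hurewicz homomorphism embeds in $H_n(C)\otimes\Z/2$ by
Whitehead's exact sequence, so $2x$ is spherical. For $n=2$ we use
Proposition~\ref{twice}.

{\em The case $k=n+3$.} The class $u$ is cospherical, so
Proposition~\ref{twice} settles the case $n=2$. Let $n\ge3$. Give $C$ a
minimal cell structure \cite[Proposition 4C.1]{Ha} corresponding to a
decomposition of its homology into infinite cyclic and primary cyclic
groups. The $(n+1)$-skeleton $K$ is a wedge of spaces $K_i$, each of the
form $S^n$, $S^{n+1}$ or $S^n\cup_qe^{n+1}$. Since $x$ is a cycle, it is
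the image of the top cell under a map $K\cup_\phi e^{n+3}\to C$ extending
the inclusion of $K$.

For $n\ge4$ we have $\pi_{n+2}(K)=\bigoplus\pi_{n+2}(K_i)$. For $n=3$ there
are additional cyclic summands $H_3(K_i)\otimes H_3(K_j)$, $i<j$, generated
by Whitehead products. The component of $\phi$ in such a summand is the
value on $x$ of a cup product of two classes in $H^3(C)$, taken with
coefficients in that cyclic group. It vanishes because $C$ is a
co-H-space. So in all cases $\phi=\sum\phi_i$ with
$\phi_i\in\pi_{n+2}(K_i)$.

Let $I$ be the set of indices for which $\phi_i$ has order $4$. If $I$ is
empty, then $2\phi=0$ and $2x$ is spherical. Otherwise
$2\phi=\beta\eta$, where $\beta\in\pi_{n+1}(K)$ is the sum of the classes
$\eta$ on the bottom spheres of the $K_i$, $i\in I$. Thus $\beta$ extends
to a map $h:E^{n+1}\to C$ taking the top class to $2x$.

Fix $i\in I$. The cochain dual to the top cell of $K_i$ defines a torsion
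class $v\in H^{n+1}(C)$ with $\langle Sq^2v,x\rangle\ne0$. Represent $v$ by
$g:C\to E^{n+1}$, and let $w\in H^{n+3}(C)$ be the pullback of the top
class. Then $\langle w,x\rangle$ is odd. As $v$ is torsion, $hg$ induces
$2x\otimes w$ on rational homology. Since $4\phi=0$, the homomorphism
$4x\otimes u$ is also realizable. Hence so is $2x\otimes(w+2ju)$ for every
integer $j$, and we choose $j$ so that the trace is $2$.

{\em The case $k=n$.} The class $x$ is spherical. Since $C$ is dominated by
a suspension, $u$ is induced from $\Sigma K(\Z,n-1)$. For $n=2$ this space
is $S^2$. For $n=3$ its $6$-skeleton is $E^3$, so $2u$ is cospherical. Let
$n\ge4$. Then $\dim C\le2n-1$, so every stable self-map of $C$ is
represented by a map. The Spanier-Whitehead dual of $C$ can be taken to be
a highly connected suspension with cells in four consecutive dimensions.
We apply the previous case to its top degree and dualize the resulting map.
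\end{proof}

\begin{cor}\label{five}
A finite complex $X$ with $\cat X=1$ is standard if $\dim X\le5$. The same
holds if $\dim X=6$ and $H_2(X)$ is torsion free.
\end{cor}
\begin{proof}
The first statement is the case $n=2$ of the theorem. For the second, put
$C=X/B$ and let $V$ be a wedge of $2$-spheres with $H_2(V)\cong H_2(C)$. As
in the case $k=n=2$ above, there are maps $V\to C\to V$ inducing
isomorphisms on $H_2$. Let $C'$ be the cofiber of the first one. The
comultiplication gives a homology equivalence $C\to V\vee C'$. So $C'$ is a
$2$-connected co-H-complex of dimension $\le6$. Both $V$ and $C'$ satisfy
the trace condition, and hence so does $C$.
\end{proof}

\section{Non-standard spaces of category one}
Let $B=S^1$ and $\Z F=\Z[t^{\pm1}]$. Let $\alpha\in\pi_m(S^n)$, $m>n\ge2$,
be a co-H-map of finite order $q$. Then $C_\alpha=S^n\cup_\alpha e^{m+1}$
is a co-H-space \cite{BH}. For $u\in\Z[t^{\pm1}]$ we use the action of the
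fundamental group on $\pi_m(S^1\vee S^n)$ to define
$$X_u=(S^1\vee S^n)\cup_{\alpha u}e^{m+1}.$$
Iwase's counterexamples are of this kind, with the $2$-primary and
$3$-primary parts of an attaching map placed on different sheets of the
universal cover.

By the {\em fiberwise $p$-localization} of $X_u$ we mean the space obtained
by localizing the fiber of $X_u\to S^1$. The {\em support} of a Laurent
polynomial is the set of exponents of its nonzero terms.

\begin{prop}\label{support}
Let $u$ be invertible modulo $q$.

{\em (1)} $X_u$ is dominated by $S^1\vee C_\alpha\vee C_\alpha$. In
particular, $\cat X_u=1$.

{\em (2)} The support of $u$ modulo $q$, up to translation and reflection,
is a homotopy invariant of $X_u$. If $X_u$ is standard, it is a single
point.

{\em (3)} If $q$ is a power of $p$, then {\em (2)} also holds for the
fiberwise $p$-localization of $X_u$.
\end{prop}
\begin{proof}
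(1) Let $uv\equiv1$ modulo $q$. Modulo $q$ the matrix $\diag(u,v)$ is a
product of elementary matrices, so it lifts to $GL_2(\Z[t^{\pm1}])$.
Changing the basis of the top cells by this lift gives
$X_u\cup_{S^1}X_v\simeq S^1\vee C_\alpha\vee C_\alpha$. The left side
retracts to $X_u$.

(2), (3) Let $Z$ be $X_u$ or its fiberwise localization, and let $\Lambda$
be $\Z$ or $\Z_{(p)}$ accordingly. The module $H(Z)$ is free of rank one
over $\Lambda[t^{\pm1}]$ in degrees $n$ and $m+1$, and zero in the other
degrees. Generators of $\pi_1(Z)$ and $\pi_n(Z)$ define a map
$Z_0=S^1\vee S^n_\Lambda\to Z$, and $\pi_{m+1}(Z,Z_0)\cong H_{m+1}(Z)$ in
our notation for the homology of the universal cover. Take the boundary of
a generator of this module. It lies in
$\pi_m(Z_0)=\pi_m(\bigvee_{j\in\Z}S^n_\Lambda)$. Consider the set of $j$
for which its projection to the $j$th sphere is nonzero.

The units of $\Lambda[t^{\pm1}]$ are monomials. So a different choice of
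the three generators only translates or reflects this set. For the obvious
choice it is the support of $u$ modulo $q$. If $Z\simeq S^1\vee Y$ with $Y$
simply connected, the last two generators can be chosen in $Y$, and then
the set has at most one point.
\end{proof}

\begin{theorem}\label{examples}
{\em (1)} For every $n\ge3$ there are infinitely many pairwise inequivalent
non-standard complexes of category one of the form
$(S^1\vee S^n)\cup e^{n+4}$.

{\em (2)} For every prime $p$ there is a finite complex of category one
whose fiberwise $p$-localization is not standard.
\end{theorem}
\begin{proof}
(1) Recall \cite{To} that $\pi_6(S^3)=\Z/12$ and that this group injects
into the stable stem. The deviation of its elements from being co-H-maps is
a homomorphism to
$$\pi_7(S^3\times S^3,S^3\vee S^3)\cong\pi_6(S^5)=\Z/2.$$
So twice a generator is a co-H-map of order $6$, and so are its
suspensions. Let $\alpha\in\pi_{n+3}(S^n)$ be this element, and take
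$u=3+4t^k$ with $k\ge1$. Then $u\equiv1$ modulo $2$ and $u\equiv t^k$
modulo $3$. Thus $u$ is a unit modulo $6$ with support $\{0,k\}$.

(2) The stable stem of degree $2p(p-1)-1$ contains an element of order
$p^2$ \cite{Ad}. Represent it by a suspension $\alpha$ in the stable range,
and take $u=1+p(t-1)$. This is a unit modulo $p^2$ with support $\{0,1\}$.
\end{proof}

Ko{\l}odziejczyk asked whether a finite polyhedron with abelian fundamental
group dominates only finitely many homotopy types; see
\cite[Remark 3.6]{MMM}. Proposition~\ref{support} and the examples above
with $n=3$ give a negative answer.

\begin{cor}
There is a finite $7$-dimensional complex with fundamental group $\Z$ that
dominates infinitely many homotopy types of finite complexes.
\end{cor}

This contradicts the finiteness statement announced in the preprint
\cite{Pr}.

Finally, the finiteness assumption cannot be omitted from
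Corollaries~\ref{main} and~\ref{five}.

\begin{prop}
There is a $3$-dimensional complex $X$ with $\cat X=1$ such that $X\vee W$
is not standard for any wedge $W$ of spheres of dimensions $\ge2$.
\end{prop}
\begin{proof}
Put $\Lambda_p=\Z[1/p][t^{\pm1}]$ and
$$A_u=\{(a,b)\in\Lambda_5\times\Lambda_7\mid a\equiv ub \bmod 4\}.$$
Then $A_1=A[t^{\pm1}]$ for an abelian group $A$. Take $u=2t-1$. Since
$u^2\equiv1$ modulo $4$, lifting $\diag(u,u)$ as above gives
$A_u\oplus A_u\cong A_1\oplus A_1$. The right side is $H(Y)$, where $Y$ is
the wedge of $S^1$ and the Moore space $M(A\oplus A,2)$. All endomorphisms
of $H(Y)$ are realizable. The telescope from the proof of
Theorem~\ref{classify} gives a complex $X$ dominated by the
$3$-dimensional suspension $Y$, with $H(X)=A_u$. By \cite{Wa} we may take
$X$ to be $3$-dimensional.

If $X\vee W$ is standard, then the sum of $A_u$ and a free module has the
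form $A'[t^{\pm1}]$. Let $U_p$ be its subgroup of elements divisible by all
powers of $p$. The summand $A_u$ consists of the elements that have a
nonzero multiple in $U_5+U_7$. In $A'[t^{\pm1}]$ these conditions are
checked coefficient by coefficient. Hence the diagram
$$A_u/U_7\longrightarrow A_u/(U_5+U_7)\longleftarrow A_u/U_5$$
is obtained from a diagram of abelian groups by tensoring with
$\Z[t^{\pm1}]$. But it is the diagram
$\Lambda_5\to(\Z/4)[t^{\pm1}]\leftarrow\Lambda_7$ with the maps
$a\mapsto a$ and $b\mapsto ub$. The units of $\Lambda_5$ and $\Lambda_7$
are monomials, so $u$ is a monomial modulo $4$. This is a contradiction.
\end{proof}

For finite complexes, Corollary~\ref{five} and Theorem~\ref{examples} leave
one dimension undecided.

\begin{quest}
Is every finite $6$-dimensional complex of category one standard?
\end{quest}

By Theorem~\ref{trace}, the answer is affirmative if all finite simply
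connected co-H-complexes of dimension $6$ satisfy the trace condition.

\end{document}
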